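# A short proof of the Creutz–Voloch correspondence between étale descent and morphisms of fundamental groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ and $D$ be curves over a finite field. The main theorem of Creutz and Voloch identifies conjugacy classes of well-behaved morphisms $\pi_1(D)\to\pi_1(C)$ with the locally constant adelic points of $C$, over the function field of $D$, that survive étale descent. We give a short and complete proof from textbook facts. Existence of the morphism is a single compactness argument, because the fundamental exact sequence splits over a finite field. Uniqueness follows from a pigeonhole argument showing that all the local conjugating elements are equal.

## 1. Introduction

### The theorem

Let $C$ and $D$ be smooth, proper, geometrically integral curves over $\mathbb F=\mathbb F_q$, and let $K=\mathbb F(D)$. Put
$$\Gamma=\pi_1(D),\qquad \Pi=\pi_1(C),\qquad \Delta=\pi_1(C_{\overline{\mathbb F}}).$$
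For each place $v$ of $K$, fix an embedding of separable closures $K^s\subset K_v^s$. It gives a decomposition group $G_v$ in $G_K=\operatorname{Gal}(K^s/K)$ and identifies the residue field $\mathbb F_v\subset K_v$ with $\mathbb F_{q^{d_v}}\subset\overline{\mathbb F}$. The group $\Gamma$ is the maximal everywhere unramified quotient of $G_K$. The image of $G_v$ in $\Gamma$ is topologically generated by the arithmetic Frobenius $f_v$.

All these groups have a *degree* map to $\operatorname{Gal}(\overline{\mathbb F}/\mathbb F)=\widehat{\mathbb Z}$, where $1$ is the $q$-power map $\mathrm{Fr}$. Thus $\deg f_v=d_v$, and $\Delta$ is the kernel of the degree on $\Pi$. A *morphism* is a continuous homomorphism that preserves degrees. A morphism $\Gamma\to\Pi$ is *well behaved* if it maps every decomposition group onto an open subgroup of a decomposition group.

A *locally constant adelic point* is an element $x=(x_v)$ of $\prod_v C(\mathbb F_v)\subset\prod_v C(K_v)$. It *survives étale descent* if, for every torsor over $C_K$ under a finite étale $K$-group scheme $A$, the values of the torsor at the $x_v$ are the localizations of one class in $H^1(K,A)$. Write $C(\mathbb A_{K,\mathbb F})^{\text{ét}}$ for the set of such points.

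**Theorem** ([CV, Theorem 1.2]). *Suppose $C$ has genus at least $1$. For a well-behaved morphism $\phi:\Gamma\to\Pi$, let $x_v(\phi)\in C(\mathbb F_v)$ be the unique point over which $\phi(f_v)$ is a Frobenius element. Then $\phi\mapsto x(\phi)=(x_v(\phi))_v$ induces a bijection*
$$\{\text{well-behaved morphisms }\Gamma\to\Pi\}/\Delta\text{-conjugacy}\ \xrightarrow{\ \sim\ }\ C(\mathbb A_{K,\mathbb F})^{\text{ét}}.$$

This is the map of [CV, Construction 3.5]. The statement in [CV] leaves two conventions implicit: the construction there takes $C$ to be hyperbolic, and the proofs treat morphisms as lying over $\operatorname{Gal}(\overline{\mathbb F}/\mathbb F)$. Our versions of these conventions cannot be dropped.

* For $C=\mathbb P^1$ there is only one morphism, whereas every point of $C(\mathbb F)$ survives descent.
* For $D=\mathbb P^1$ we have $\Gamma=\widehat{\mathbb Z}$, and the theorem identifies the descent set with the finite set $C(\mathbb F)$. If degrees need not be preserved, sending $1$ to Frobenius elements of all degrees gives infinitely many classes of well-behaved homomorphisms.

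### Previous work

The only proof of the theorem that I know of is the one in [CV]. To construct $\phi$ from $x$, it uses torsors under constant groups, the Borel–Serre finiteness theorem and an inverse limit [CV, Proposition 3.3]. Constant groups give local conjugacy only under $\Pi$. This is improved first to conjugacy under $\pi_1(C_{\mathbb F_v})$, and then to conjugacy under $\Delta$. Finally $\phi$ is shown to preserve degrees. (The first improvement invokes the injectivity of $H^1(\mathbb F_v,H)\to H^1(\mathbb F_v,G)$ for a normal subgroup $H$ of a constant group $G$. This fails in general, for example for $A_3\subset S_3$.) The definition of $x(\phi)$ quotes a separation theorem for decomposition groups of hyperbolic curves.

The injectivity of $\phi\mapsto x(\phi)$ is asserted in the proof of [CV, Theorem 3.8] without an argument. It says that locally conjugate morphisms are conjugate, and this is not formal. For example, the subgroups $\langle(12)(34),(13)(24)\rangle$ and $\langle(12)(34),(12)(56)\rangle$ of $S_6$ give two embeddings of $(\mathbb Z/2)^2$ that are conjugate element by element but are not conjugate.

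Over number fields, the existence statement is due to Stoll and to Harari–Stix; see [St, HS]. The uniqueness statement is a theorem of Porowski [P, Theorem 1.1]. His proof uses Serre's theorem on homotheties to establish a "finite covering property" for Tate modules, extends it inductively to prosolvable quotients, and then passes to the whole fundamental group. Related rigidity theorems for other profinite groups are in [JR, MST].

### What is new

1. **Existence needs no corrections of conjugacy or degree.** Any element of degree $1$ splits $\Pi\to\widehat{\mathbb Z}$. So the twisting argument of [HS, Proposition 1.2] applies directly (compare [CV, Remark 3.4]). It gives degree preservation and $\Delta$-conjugacy from the start. The three correction steps above disappear, and the Borel–Serre theorem is not needed.
2. **Uniqueness has a short direct proof (§4).** This is the main new argument. It uses no cohomology, no theorem on Galois images and no induction.
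3. **One elementary lemma replaces the anabelian input.** It both defines the map and finishes the proof of uniqueness, and it covers genus $1$ as well.

Separating points by abelian covers, as that lemma does, is a standard device; see [T, §2]. Testing conjugacy in abelianizations of open subgroups also occurs in [JR] and [P].

The theorem is proved in §§2–4. Section 5 is not needed for it, and proves the additional bijection stated in [CV, Theorem 3.8].

### Standard facts used

**(F1)** The group $\Gamma$ is topologically finitely generated. For every field extension $k/\mathbb F$ we have $\pi_1(C_k)=\Pi\times_{\widehat{\mathbb Z}}G_k$. Torsors over $C_k$ under a finite étale $k$-group scheme $A$ are classified, functorially, by $H^1(\pi_1(C_k),A(k^s))$. See [SGA1, IX 6.1, X 1.8, X 2.9, XI §5].

**(F2)** (Chebotarev; [R, Theorem 9.13A].) The set $\mathcal F$ of all conjugates of all the $f_v$ is dense in $\Gamma$.

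**(F3)** For a smooth proper connected curve $Y$ over $\overline{\mathbb F}$ with Jacobian $J$, we have $\pi_1(Y)^{\mathrm{ab}}=\prod_\ell\varprojlim_n J(\overline{\mathbb F})[\ell^n]$. The product is over all primes, and each factor is a free $\mathbb Z_\ell$-module of finite rank. In particular, $\pi_1(Y)^{\mathrm{ab}}$ is torsion-free. See [M, §9] and [SGA1, XI 2.1].

Throughout, $N$ denotes an open subgroup of $\Delta$ that is normal in $\Pi$, and $N'$ denotes its closed commutator subgroup. These subgroups $N$ have trivial intersection, and $\Pi=\varprojlim\Pi/N$.

## 2. The map

Let $\widetilde C$ be the set of closed points of the universal pro-étale cover of $C$. The group $\Pi$ acts on $\widetilde C$, and the stabilizers are the decomposition groups. The subgroup $\Delta$ acts freely with quotient $C(\overline{\mathbb F})$, on which $g\in\Pi$ acts as $\mathrm{Fr}^{\deg g}$. So the degree maps each decomposition group isomorphically onto an open subgroup of $\widehat{\mathbb Z}$.

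Call $g\in\Pi$ a *Frobenius element over* $P\in C(\overline{\mathbb F})$ if $\deg g$ is a positive integer $n$ and $g$ fixes a point of $\widetilde C$ above $P$. This forces $P\in C(\mathbb F_{q^n})$. Conversely, if $P\in C(\mathbb F_{q^n})$, then each point above $P$ is fixed by exactly one element of degree $n$. Hence
$$\text{the Frobenius elements of degree $n$ over $P\in C(\mathbb F_{q^n})$ form one $\Delta$-conjugacy class.}\tag{1}$$

**Lemma.** *Let $g,h\in\Pi$ be Frobenius elements fixing $y,z\in\widetilde C$ respectively. If $g\equiv h \pmod{N'}$, then $z\in Ny$.*

*Proof.* Let $n=\deg g=\deg h$ and $k=\mathbb F_{q^n}$. The open subgroup $U=N\overline{\langle g\rangle}$ contains $h$, and $U\cap\Delta=N$. It is the fundamental group of a finite étale cover $Y$ of $C$ with constant field $k$ and with $Y(\overline k)=N\backslash\widetilde C$. The images $Q,R$ of $y,z$ in $Y(\overline k)$ are $k$-rational, with Frobenius elements $g,h$.

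Since $Y$ has genus at least $1$, the map $S\mapsto[S-Q]$ embeds $Y$ in its Jacobian $J$. Pull back the étale Lang isogeny $\mathrm{Fr}^n-1:J\to J$ to $Y$. This gives a $J(k)$-torsor over $Y$, hence a homomorphism $\chi:U\to J(k)$. On the fibre over $S\in Y(k)$, the map $\mathrm{Fr}^n$ is translation by $[S-Q]$. So $\chi(g)=0$ and $\chi(h)=[R-Q]$. As $\chi$ kills $N'$, we get $R=Q$. ∎

Taking $N=\Delta$ and $h=g$ shows that a Frobenius element lies over only one point of $C(\overline{\mathbb F})$.

The decomposition groups of $\Gamma$ are the conjugates of the groups $\overline{\langle f_v\rangle}$. So a morphism $\phi:\Gamma\to\Pi$ is well behaved if and only if every $\phi(f_v)$ is a Frobenius element. In that case $\phi(f_v)$, which has degree $d_v$, lies over a unique point $x_v(\phi)\in C(\mathbb F_v)$. By (1), $x(\phi)$ depends only on the $\Delta$-conjugacy class of $\phi$.

## 3. The image is the descent set

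Fix $x\in\prod_v C(\mathbb F_v)$. The point $x_v:\operatorname{Spec}K_v\to\operatorname{Spec}\mathbb F_v\to C$ induces a morphism $s_v:G_v\to\Pi$, defined up to $\Delta$-conjugacy. It kills inertia and sends Frobenius to a Frobenius element over $x_v$. By (1), a morphism $\phi:\Gamma\to\Pi$ is well behaved with $x(\phi)=x$ if and only if
$$\phi|_{G_v}\text{ is $\Delta$-conjugate to }s_v\text{ for every }v.\tag{2}$$
Here we regard $\phi$ as a map on $G_K$. Put $\Pi_K=\pi_1(C_K)=\Pi\times_{\widehat{\mathbb Z}}G_K$. Evaluation of a torsor at $x_v$ is pullback along $(s_v,\mathrm{incl}):G_v\to\Pi_K$.

**If some $\phi$ satisfies (2), then $x$ survives descent.** Pull back any class in $H^1(\Pi_K,A)$ along $(\phi,\mathrm{id}):G_K\to\Pi_K$. By (2), the resulting class in $H^1(K,A)$ localizes at each $v$ to the value of the torsor at $x_v$.

**If $x$ survives descent, then some $\phi$ satisfies (2).** Choose $\sigma\in\Pi$ of degree $1$. Given $N$, make $A=\Delta/N$ a finite étale group scheme over $\mathbb F$ by letting $\mathrm{Fr}$ act as conjugation by $\sigma$. Then $\Pi/N=A\rtimes\widehat{\mathbb Z}$. For any profinite group $H$ with a degree map, sending a cocycle $c$ to the map $h\mapsto c(h)\sigma^{\deg h}$ gives the usual identification, natural in $H$,
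$$H^1(H,A)=\{\text{morphisms }H\to\Pi/N\}/\Delta\text{-conjugacy}.$$

In particular, the projection $\Pi_K\to\Pi/N$ defines an $A$-torsor over $C_K$, whose value at $x_v$ is $s_v\bmod N$. Since $x$ survives this torsor, there is a morphism $G_K\to\Pi/N$ whose restriction to each $G_v$ is $\Delta$-conjugate to $s_v\bmod N$. It kills every inertia group, so it factors through $\Gamma$.

Thus the set $S_N$ of morphisms $\Gamma\to\Pi/N$ satisfying (2) modulo $N$ is nonempty. It is finite, because $\Gamma$ is topologically finitely generated and $\Pi/N$ has finitely many elements of each degree. Hence $\varprojlim S_N$ is nonempty, and an element of it is a morphism $\phi:\Gamma\to\Pi$. For each $v$, the element $\phi(f_v)$ lies, modulo every $N$, in the class (1) of degree $d_v$ over $x_v$. That class is compact, so it contains $\phi(f_v)$. This proves (2). ∎

## 4. The map is injective

Suppose $x(\phi)=x(\psi)=x$. For $f=gf_vg^{-1}\in\mathcal F$, both $\phi(f)$ and $\psi(f)$ are Frobenius elements of degree $d_v$ over $\mathrm{Fr}^{\deg g}(x_v)$. By (1), we can choose $\gamma_f\in\Delta$ with
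$$\psi(f)=\gamma_f\,\phi(f)\,\gamma_f^{-1}\qquad(f\in\mathcal F).$$
We show that all the $\gamma_f$ equal one element $\gamma$. Then $\psi=\gamma\phi\gamma^{-1}$, since $\mathcal F$ is dense. It suffices to fix $N$ and show that all the $\gamma_f$ lie in one coset of $N$.

**Step 1: choose a coset.** The group $M=\phi^{-1}(N)\cap\psi^{-1}(N)$ is an open subgroup of $\Gamma_0=\ker(\deg:\Gamma\to\widehat{\mathbb Z})$. Partition $\mathcal F$ into finitely many parts according to the coset $\gamma_fN$. By (F2), the closures of the parts cover $\Gamma$, and so they cover $M$. A finite union of nowhere dense sets is nowhere dense. So for some part $E$, the set $\overline E\cap M$ has nonempty interior in $M$.

Pick $e\in E$. Replacing $\phi$ by $\gamma_e\phi\gamma_e^{-1}$ and each $\gamma_f$ by $\gamma_f\gamma_e^{-1}$, we may assume that $\gamma_e=1$. Then $\gamma_f\in N$ for all $f\in E$.

**Step 2: $\phi$ and $\psi$ agree modulo $N'$ on a subgroup of finite index.** The elements $\phi(g)$ and $\psi(g)$ are $N$-conjugate for $g\in E$. Since $N$ is compact, the same holds for $g\in\overline E$. Therefore the continuous homomorphism
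$$\psi-\phi:\ M\longrightarrow N/N'$$
vanishes on $\overline E\cap M$. Its kernel is thus open, and its image is finite. But $N/N'$ is torsion-free by (F3), so the homomorphism is zero.

The closed subgroup
$$Z=\{g\in\Gamma:\ \phi(g)\equiv\psi(g)\bmod N'\}$$
therefore contains $M$, which has finite index in $\Gamma_0$. It also contains $e$, whose degree is a positive integer. So $Z$ has finite index in $\Gamma$.

**Step 3: apply the Lemma.** Let $f\in\mathcal F$ be arbitrary, and choose $m\ge1$ with $f^m\in Z$. Let $y\in\widetilde C$ be fixed by $\phi(f)$. The Frobenius elements $\phi(f^m)$ and $\psi(f^m)$ fix $y$ and $\gamma_fy$ respectively, and they agree modulo $N'$. By the Lemma, $\gamma_fy\in Ny$. Since $\Delta$ acts freely, $\gamma_f\in N$.

This completes the proof of the theorem. ∎

## 5. Complement: maps on closed points

A locally constant adelic point $x$ defines a map $|x|$ from the closed points of $D$ to those of $C$, sending $v$ to the closed point underlying $x_v$. Theorem 3.8 of [CV] consists of the theorem above together with the following statement.

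**Proposition.** *The map $\phi\mapsto|x(\phi)|$ induces a bijection from the $\Pi$-conjugacy classes of well-behaved morphisms onto $\{|x|:x\in C(\mathbb A_{K,\mathbb F})^{\text{ét}}\}$.*

The linear algebra in the proof is the classical argument that an operator which commutes with $F$ and preserves all $F$-stable subspaces is a polynomial in $F$; see [BF].

*Proof.* Conjugating $\phi$ by an element of degree $n$ applies $\mathrm{Fr}^n$ to every $x_v(\phi)$. So the map is well defined, and it is surjective by the theorem.

Suppose $|x(\phi)|=|x(\psi)|$. By (1), $\phi(g)$ and $\psi(g)$ are $\Pi$-conjugate for all $g\in\mathcal F$. By density and compactness, they are $\Pi$-conjugate for all $g\in\Gamma$. We will conjugate $\psi$ so that $\phi\equiv\psi\pmod{\Delta'}$. The Lemma with $N=\Delta$ then gives $x(\phi)=x(\psi)$, and the theorem finishes the proof.

The group $\Pi$ acts on $T=\Delta/\Delta'$ through $\widehat{\mathbb Z}$. Write $F^n$ for the action of $n\in\widehat{\mathbb Z}$. Let $a,b:\Gamma_0\to T$ be induced by $\phi,\psi$. Both are equivariant for conjugation by $\Gamma$, and $b(h)\in F^{\widehat{\mathbb Z}}a(h)$ for every $h$. Hence $L=a(\Gamma_0)$ is $F$-stable, and $b=\alpha\circ a$ for a continuous endomorphism $\alpha$ of $L$. This endomorphism commutes with $F$ and satisfies
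$$\alpha(u)\in F^{\widehat{\mathbb Z}}u\qquad(u\in L).\tag{3}$$

By (F3), $L=\prod_\ell L_\ell$ with each $L_\ell$ free of finite rank over $\mathbb Z_\ell$. Put $V_\ell=L_\ell\otimes_{\mathbb Z_\ell}\mathbb Q_\ell$ and $R_\ell=\mathbb Q_\ell[F]\subset\operatorname{End}(V_\ell)$. The algebra $R_\ell$ is closed, so it contains every $F^n$. By (3), $\alpha(u)\in R_\ell u$ for all $u\in V_\ell$. The rational canonical form gives a decomposition of $R_\ell$-modules
$$V_\ell=R_\ell t_\ell\oplus W_\ell,$$
where $t_\ell\in L_\ell$ has zero annihilator in $R_\ell$.

Apply (3) to $t=(t_\ell)_\ell$. After conjugating $\psi$ by a suitable element of $\Pi$, we may assume $\alpha(t)=t$. Then $\alpha$ is the identity on $R_\ell t_\ell$. For $w\in W_\ell$ we have $\alpha(w)\in W_\ell$ and
$$t_\ell+\alpha(w)=\alpha(t_\ell+w)=r\,(t_\ell+w)\quad\text{for some }r\in R_\ell.$$
Comparing components gives $r=1$ and $\alpha(w)=w$. Thus $\alpha$ is the identity, and $a=b$.

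Finally, take $g\in\Gamma$ of degree $1$. Since $\Pi=\Delta\,\overline{\langle\phi(g)\rangle}$, the $\Pi$-conjugate elements $\phi(g)$ and $\psi(g)$ are $\Delta$-conjugate. Conjugating $\psi$ by an element of $\Delta$ does not change $b$, so we may also assume $\psi(g)=\phi(g)$. As $\Gamma_0$ and $g$ generate $\Gamma$ topologically, $\phi\equiv\psi\pmod{\Delta'}$. ∎
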